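\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{thm}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sP}{\mathscr P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Om}{\underline{\Omega}}
\newcommand{\om}{\underline{\omega}}
\newcommand{\sHom}{\mathscr H\!om}
\DeclareMathOperator{\MHM}{MHM}
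\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Non-lc ideals annihilate the Du Bois defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
Pairs that are not log canonical appear as soon as one degenerates a variety or enlarges a boundary. For such a pair, the theorem of Koll\'ar and Kov\'acs that log canonical singularities are Du~Bois \cite{KK10} says where the Du~Bois property may fail. This paper bounds by how much it fails. For an \emph{arbitrary} pair, we prove that the maximal non-lc ideal annihilates the Du~Bois defect of the variety and of every union of non-klt centers. The bound is exact when the canonical class is Cartier. We work over $\bC$ and abbreviate Du~Bois as \emph{DB}. One consequence can be stated without any of these notions.

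\begin{cor}\label{cor:families}
Let $(X,\Delta)$ be a pair, $\phi:X\to B$ a flat projective morphism to a smooth affine curve, and $t$ a function on $B$ whose divisor is a point $b$. Let $k\geq 1$ be an integer such that
$$a(E,X,\Delta+X_b)\geq -1-k\cdot\ord_E t$$
for every divisor $E$ over $X$. Then $t^k$ annihilates the $t$-power torsion of $R^i\phi_*\sO_X$ and of $h^i(\omega_X^\bullet)$ for all $i$.
\end{cor}

For $k=0$ the hypothesis says that $\phi$ is an lc morphism, and the conclusion becomes the flatness proved in \cite{KK10}.

The \emph{DB defect} $\Om^\times_V$ of a reduced scheme $V$ is the cone of $\sO_V\to\Om^0_V$ \cite{Kov11}. It is zero exactly when $V$ is DB. Let $\Ann\Om^\times_V\subseteq\sO_V$ be the ideal of functions that act locally as zero on $\Om^\times_V$ in the derived category. Such functions annihilate $h^i(\Om^0_V)$ for $i>0$ and lie in the conductor of the seminormalization.

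The \emph{maximal non-lc ideal} $\sJ'(X,\Delta)$ of \cite{FST11} consists of the regular functions $g$ such that $a(E,X,\Delta)+\ord_E g\geq -1$ for every divisor $E$ over $X$. It is the unit ideal exactly when $(X,\Delta)$ is lc.

The simplest form of the main theorem is the following.

\begin{thm}\label{thm:simple}
Let $(X,\Delta)$ be any pair, and let $W$ be $X$ or a reduced union of non-klt centers of $(X,\Delta)$. Then
$$\sJ'(X,\Delta)\cdot\sO_W\subseteq\Ann\Om^\times_W.$$
If $K_X$ is Cartier, then $\sJ'(X,0)=\Ann\Om^\times_X$.
\end{thm}

The inclusion is the case $f=\mathrm{id}$ of a relative and global statement.

\begin{thm}\label{thm:main}
Let $f:Y\to X$ be a projective surjective morphism with connected fibers between normal quasi-projective varieties, and let $(Y,\Delta)$ be any pair with $K_Y+\Delta\sim_{\bQ,f}0$. Let $W$ be $Y$ or a union of non-klt centers of $(Y,\Delta)$, and set $V=f(W)$. Then every $g\in H^0(X,f_*\sJ'(Y,\Delta))$ acts as zero on $\Om^\times_V$ in the derived category of $V$.
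\end{thm}

When $(Y,\Delta)$ is lc one can take $g=1$, which is \cite[1.4, 1.5]{KK10}. That theorem has since been extended to semi-log canonical pairs \cite{Kol13}, quasi-log canonical pairs \cite{FL22}, NQC generalized lc pairs \cite{LX23}, and centers of small log discrepancy \cite{KK22}. Park reproved it with mixed Hodge modules \cite{Par23}. Each of these results assumes some form of log canonicity. For a general pair they show only that some power of $\sJ'$ kills the defect.

The converse implication, that a normal DB variety with $K_X$ Cartier is lc, is in \cite{Kov99}. The link between $\sJ'$ and the lowest cohomology sheaf of the dual of $\Om^0_X$ appears in \cite{KSS10}, \cite[\S13]{FST11} and \cite[\S5]{KS16}. Those arguments give the equality in \eqref{thm:simple} when $X$ is also Cohen--Macaulay.

One might hope to weaken $K_Y+\Delta\sim_{\bQ,f}0$ to a numerical condition and so include generalized pairs. This is false: \eqref{thm:main} fails for a birational morphism of fourfolds with $K_Y+\Delta\equiv_f0$, see \eqref{ex:numerical}.

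We also prove three results whose conclusion is the DB property itself. The first lowers the bound on the discrepancies from $\geq-1$ to $>-2$, which is optimal by \eqref{ex:minus-two}.

\begin{thm}\label{thm:minus-two}
In the situation of \eqref{thm:main}, let $N\subseteq X$ be the image of the non-lc locus of $(Y,\Delta)$. Assume that on some projective log resolution of $(Y,\Delta)$ every prime divisor has discrepancy $>-2$. Then $(V,V\cap N)$ is a DB pair. Thus $V$ is DB if and only if $V\cap N$ is. In particular, $V$ is DB if $N$ is finite.
\end{thm}

The second keeps $(Y,\Delta)$ lc, but no longer assumes that $K_Y+\Delta$ is $f$-trivial, that the fibers are connected, or that $X$ is normal.

\begin{thm}\label{thm:pluri}
Let $(Y,\Delta)$ be an lc pair and $f:Y\to X$ a proper morphism of varieties. Let $W$ be $Y$ or a union of lc centers, and set $V=f(W)$. Let $\sL$ be a line bundle with $\sL\sim_{\bQ,f}c(K_Y+\Delta)$ for some rational $c\geq1$, and put
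$$\sF=\im\bigl[f_*\sL\to f_*(\sL|_W)\bigr].$$
Then $V$ is DB at every point $x$ where $\sF_x$ has a nonzero direct summand of finite projective or finite injective dimension over $\sO_{V,x}$.
\end{thm}

In the setting of \cite[1.5]{KK10} one takes $\sL=\sO_Y$ and gets $\sF=\sO_V$. The condition is also necessary for normal Cohen--Macaulay varieties. Indeed, if such an $X$ is DB, then $f_*\omega_Y(\Delta)=\omega_X$ for a log resolution $f$ with reduced exceptional divisor $\Delta$ \cite{KSS10}, and $\omega_X$ has finite injective dimension.

The third is the criterion behind \eqref{thm:pluri}. The case of a lowest Hodge piece that is a line bundle is due to Park \cite{Par23,Par25}; see \cite{SY23} for an analog for rational singularities.

\begin{thm}\label{thm:criterion}
A reduced quasi-projective scheme $V$ is DB at $x$ if and only if, for some $M\in D^b\MHM(V)$ and some $p$, the complex $(\mathrm{Gr}^F_p\mathrm{DR}\,M)_x$ has a nonzero direct summand of finite projective or finite injective dimension over $\sO_{V,x}$.
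\end{thm}

\begin{say}[Definitions and Notation]
Schemes are separated and of finite type over $\bC$, and varieties are integral. Closed subsets, including intersections and preimages, carry the reduced structure. The ideal sheaf of $Z\subseteq V$ is written $\sI_{Z\subseteq V}$ or $\sI_Z$.

A \emph{pair} $(Y,\Delta)$ is a normal variety with an effective $\bQ$-divisor such that $K_Y+\Delta$ is $\bQ$-Cartier. The coefficients of $\Delta$ may exceed $1$. For a divisor $E$ over $Y$ we write $A(E)=A(E,Y,\Delta)=1+a(E,Y,\Delta)$. A \emph{non-klt center} is the center of a divisor $E$ with $A(E)\leq0$, and unions of centers are always finite. A \emph{stratum} of a reduced snc divisor is an irreducible component of an intersection of some of its components. For a $\bQ$-divisor $D$, the sum of the components of coefficient $1$ is denoted by $D^{=1}$.
\end{say}

\begin{say}[DB complexes]\label{say:DB}
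We need representatives of $\Om^0$ that are functorial as complexes. By \cite[7.12]{HJ14}, $\Om^0_V$ is the derived direct image, to the Zariski site of $V$, of the $h$-sheafification $\sO_h$ of $\sO$. We use the representatives given by one fixed injective resolution of the $\sO_h$-module $\sO_h$.

For $Z\subseteq V$ closed, $\Om^0_{V,Z}$ is the cone of $\Om^0_V\to\Om^0_Z$ shifted by $[-1]$. One calls $(V,Z)$ a \emph{DB pair} if $\sI_Z\to\Om^0_{V,Z}$ is a quasi-isomorphism \cite{Kov11}; in that case $\Om^\times_V\simeq\Om^\times_Z$. We use two properties.
\begin{enumerate}
\item If $g$ vanishes on $Z$, then $y\mapsto(gy,0)$ is a map of complexes $\Om^0_V\to\Om^0_{V,Z}$. It lifts multiplication by $g$, extends $g:\sO_V\to\sI_Z$, and commutes with pull-back.
\item If $\mu:V'\to V$ is proper and an isomorphism over $V\setminus Z$, then $\Om^0_{V,Z}\simeq R\mu_*\Om^0_{V',\mu^{-1}Z}$ \cite[4.11]{DB81}.
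\end{enumerate}
We write $\om^\bullet_V=R\sHom(\Om^0_V,\omega^\bullet_V)$.
\end{say}

\section{A Hodge module criterion for Du Bois singularities}

In this section all schemes are reduced and quasi-projective.

\begin{say}[Results of Saito]\label{say:Saito}
We use the categories $D^b\MHM(V)$ with their six functors, proper base change and the decomposition theorem \cite{Sai88,Sai90}. Modules supported on a closed subset are identified with modules on that subset. We also use the following facts; see \cite[\S\S2--3]{Par23} for an exposition.
\begin{enumerate}
\item There are exact functors $\gr_p=\mathrm{Gr}^F_p\mathrm{DR}:D^b\MHM(V)\to D^b_{\rm coh}(\sO_V)$. For $h$ proper, there is an isomorphism of functors $\gr_p\circ h_*\simeq Rh_*\circ\gr_p$, compatible with composition \cite[2.3.7]{Sai88}, \cite[2.8]{Sai00}.
\item Let $T$ be smooth of dimension $n$, $D$ a reduced snc divisor, $j:T\setminus D\to T$ the inclusion, and $M_D=j_*\bQ^H[n]$. Then $\gr_{-n}M_D=\omega_T(D)$, and $\gr_qM_D=0$ for $q<-n$ \cite[3.11]{Sai90}.
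\item One has $\gr_0\bQ^H_V\simeq\Om^0_V$, and $\gr_q\bQ_V^H=0$ for $q>0$ \cite{Sai00}. The Grothendieck dual of $\gr_qM$ is $\gr_{-q}\mathbb DM$ \cite[\S2.4]{Sai88}.
\end{enumerate}
We say that $M$ has \emph{level $\geq p$} if $\gr_qM=0$ for all $q<p$. By (1), proper direct images preserve this condition.
\end{say}

\begin{lem}\label{lem:level}
Fix an integer $p$.
\begin{enumerate}
\item Mixed Hodge modules of level $\geq p$ are closed under subquotients, and on them $\gr_p$ is an exact functor to coherent sheaves.
\item If $M$ is such a module and $Z\subseteq V$ is closed, then $\sI_Z$ annihilates every local section of $\gr_pM$ supported on $Z$.
\item If $M\in D^b\MHM(V)$ has level $\geq p$, then so does each $\cH^iM$, and $h^i(\gr_pM)=\gr_p\cH^iM$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $V$ in a smooth variety and use right $\mathscr D$-modules. A module has level $\geq p$ if and only if $F_{p-1}M=0$, and then $\gr_pM=F_pM$. So (1) follows from the strictness of morphisms. The sections of $M$ supported on $Z$ underlie a submodule $M_Z$. The sheaf $F_pM\cap M_Z=\gr_pM_Z$ is an $\sO_Z$-module, which gives (2).

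For (3), assume $M\neq0$ and let $q$ be the largest integer such that all $\cH^iM$ have level $\geq q$. Each $\gr_q\cH^iM$ is a sheaf, so the truncation triangles give $h^i(\gr_qM)=\gr_q\cH^iM$. One of these sheaves is nonzero, hence $q\geq p$. The same argument then applies to $\gr_p$.
\end{proof}

The cover in the next lemma is the one Schwede used to compute $\Om^0_V$ \cite{Sch07}.

\begin{lem}\label{lem:cover}
There is a projective morphism $\pi:\widetilde V\to V$ such that $\widetilde V$ is DB and $M\to\pi_*\pi^*M$ has a left inverse for every $M\in D^b\MHM(V)$.
\end{lem}

\begin{proof}
Embed $V$ as a nowhere dense closed subset of a smooth variety $Q$. Let $\pi:\widetilde Q\to Q$ be a projective log resolution of $(Q,V)$. Then $\widetilde V=\pi^{-1}(V)$ is an snc divisor, hence DB. The map $\bQ^H_Q\to\pi_*\bQ^H_{\widetilde Q}$ has a left inverse by the decomposition theorem. By proper base change, so does $\bQ^H_V\to\pi_*\bQ^H_{\widetilde V}$. Tensor with $M$ and apply the projection formula.
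\end{proof}

\begin{cor}\label{cor:module}
If $K$ is a direct summand of $\gr_pM$, then $K\to\Om^0_V\otimes^LK$ has a left inverse. The same holds for direct summands of a stalk of $\gr_pM$.
\end{cor}

\begin{proof}
The property passes to stalks and to summands. By \eqref{lem:cover} we may therefore assume that $K=R\pi_*K'$ for a complex $K'$ on $\widetilde V$. As $\widetilde V$ is DB, the map $\sO_V\to R\pi_*\sO_{\widetilde V}$ factors through $\Om^0_V$. The product $R\pi_*\sO_{\widetilde V}\otimes^LR\pi_*K'\to R\pi_*K'$ now gives the left inverse.
\end{proof}

\begin{proof}[Proof of \eqref{thm:criterion}]
If $V$ is DB at $x$, take $M=\bQ^H_V$ and $p=0$.

Conversely, work over $\sO_{V,x}$ and let $K$ be the given summand. It has the property in \eqref{cor:module}, and so does $K\otimes^L\omega^\bullet_V$. If $K$ is perfect, replace it by $K\otimes^L\omega^\bullet_V$. Otherwise $K$ has finite injective dimension, so its Grothendieck dual is perfect. In both cases we now have $K\simeq P\otimes^L\omega^\bullet_V$ for a perfect complex $P\neq0$.

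By adjunction, $R\Hom(\Om^0_V,K)\to K$ has a right inverse. This map is obtained by tensoring $\om^\bullet_V\to\omega^\bullet_V$ with $P$. So if $C$ is the cone of $\om^\bullet_V\to\omega^\bullet_V$, then $P\otimes^L\omega^\bullet_V\to P\otimes^LC$ is zero.

By \cite[3.3]{KS16}, the maps $h^j(\om^\bullet_V)\to h^j(\omega^\bullet_V)$ are injective for all $j$. Hence the maps $h^j(\omega^\bullet_V)\to h^j(C)$ are surjective. Suppose that $C\neq0$, and let $i$ and $j$ be the largest degrees in which $P$ and $C$ have cohomology. The composition
$$h^i(P)\otimes h^j(\omega^\bullet_V)\to h^{i+j}(P\otimes^L\omega^\bullet_V)\to h^{i+j}(P\otimes^LC)=h^i(P)\otimes h^j(C)$$
is both zero and surjective. Its target is nonzero by Nakayama's lemma, a contradiction. Thus $C=0$, and $V$ is DB at $x$.
\end{proof}

\section{Logarithmic pluricanonical forms}

\begin{defn}\label{def:K}
Let $Y$ be a normal variety and $\sigma\neq0$ a rational $m$-canonical form on $Y$. For a divisor $E$ over $Y$ put $A_\sigma(E)=1+\frac1m\ord_E\sigma$. We call $\sigma$ \emph{logarithmic} if $A_\sigma(E)\geq0$ for all $E$.

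For such a $\sigma$, let $\sK$ be the following $\sO_Y$-module. Its sections over an open set are the rational functions $u$ such that each $E$ whose center meets that open set satisfies one of the conditions
$$\text{(i)}\ \ \ord_Eu>-A_\sigma(E),\qquad\qquad\text{(ii)}\ \ \ord_Eu=A_\sigma(E)=0.$$
Note that $1$ is a section of $\sK$. For a closed subset $W\subsetneq Y$, let $\sK_W\subseteq\sK$ be the subsheaf obtained by requiring (i) whenever the center of $E$ lies in $W$. Set $\sK_Y=0$.
\end{defn}

The next proposition is a form of the cyclic covering method, cf.\ \cite{Vie83}.

\begin{prop}\label{prop:forms}
In \eqref{def:K}, let $n=\dim Y$ and let $f:Y\to X$ be a proper morphism to a quasi-projective variety. Then there is a surjection $M\to M'$ of mixed Hodge modules of level $\geq-n$ on $X$, with $M'$ supported on $f(W)$, such that the map
$$f_*\sK\to f_*\sK/f_*\sK_W$$
is a direct summand of the map $\gr_{-n}M\to\gr_{-n}M'$.
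\end{prop}

\begin{proof}
Assume first that $W\neq Y$. Choose a smooth variety $T$ and a generically finite surjective morphism $q:T\to Y$ with the following properties: $h=f\circ q$ is projective, $q^*\sigma=\eta^m$ for a rational $n$-form $\eta$, and $q^{-1}(W)$ is a divisor whose union with the support of $\dv\eta$ is snc.

If $P$ is a divisor over $T$, then $\ord_P$ restricts to $e_P\cdot\ord_E$ for some divisor $E$ over $Y$, and
$$1+\ord_P\eta=e_PA_\sigma(E).$$
Hence the polar divisor $D$ of $\eta$ is reduced, and consists of the $P\subset T$ with $A_\sigma(E)=0$. Let $S$ be the sum of the components of $D$ that lie in $q^{-1}(W)$. The same formula shows that $u\mapsto u\eta$ maps $\sK$ to $q_*\omega_T(D)$ and $\sK_W$ to $q_*\omega_T(D-S)$.

Conversely, let $w\eta$ be a local section of $q_*\omega_T(D)$. For every $P$ above a given $E$ we have
$$\ord_Pw+e_PA_\sigma(E)=1+\ord_P(w\eta)\geq A(P,T,D)\geq0.$$
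If the left side is zero, the center of $P$ is a stratum of $D$. At its generic point $\eta$ generates $\omega_T(D)$, so $A_\sigma(E)=0$. If moreover $w\eta$ is a section of $q_*\omega_T(D-S)$, the center of $P$ is a stratum of $D-S$, and so it does not lie in $q^{-1}(W)$.

The field trace satisfies $\ord_E\mathrm{Tr}(w)\geq\min_P(\ord_Pw)/e_P$. Therefore $w\eta\mapsto\mathrm{Tr}(w)/\deg q$ maps $q_*\omega_T(D)$ to $\sK$ and $q_*\omega_T(D-S)$ to $\sK_W$. It is a left inverse of $u\mapsto u\eta$.

Let $M=\cH^0h_*M_D$, and let $M'$ be the cokernel of $\cH^0h_*M_{D-S}\to M$. Then $M'$ is supported on $h(S)\subseteq f(W)$. By \eqref{say:Saito} and \eqref{lem:level},
$$\gr_{-n}M=h_*\omega_T(D)\quad\text{and}\quad\gr_{-n}M'=h_*\omega_T(D)/h_*\omega_T(D-S).$$
This proves the claim for $W\neq Y$. For $W=Y$, use the module $M$ constructed for $W=\emptyset$ and take $M'=M$.
\end{proof}

\begin{proof}[Proof of \eqref{thm:pluri}]
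Shrink $X$ around $x$ so that $X$ is affine and $\sL^k\simeq\sO_Y(m(K_Y+\Delta))$ with $m=kc$. Choose a finite dimensional subspace of $H^0(Y,\sL)$ that generates it as an $\sO(X)$-module, and let $s$ be a general member. The $m$-canonical form $\sigma=s^k$ is logarithmic, because
$$A_\sigma(E)=A(E)+\tfrac1c\ord_Es.$$
We claim that multiplication by $s$ identifies $f_*\sK$ with $f_*\sL$, and $f_*\sK_W$ with $f_*(\sI_W\otimes\sL)$. Granting this, $\sF\simeq f_*\sK/f_*\sK_W$, and the theorem follows from \eqref{prop:forms} and \eqref{thm:criterion}. The assertion about $\sK_W$ is trivial for $W=Y$, so in proving it we assume $W\neq Y$.

Let $u$ be a global section of $\sK$. Since $c\geq1$, condition (i) gives $\ord_E(us)>-A(E)$. Condition (ii) gives $\ord_E(us)\geq0$. Prime divisors on $Y$ have $A(E)\leq1$, so $us$ is a regular section of $\sL$. Every component of $W$ is the center of a divisor with $A(E)=0$, so $us$ vanishes on $W$ when $u$ is a section of $\sK_W$.

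For the converse, take a log resolution $\nu:Y_1\to Y$ of $(Y,\Delta)$ and of the base ideal of $\sL$, chosen before $s$. Write $\nu^*\dv s=\Phi+H$, where $\Phi$ is the fixed part. By Bertini's theorem, $H$ is smooth and transversal to the exceptional divisor and to the transform of $\Delta$. Hence $A(E)\geq\ord_EH$ for all $E$. For $s'\in H^0(Y,\sL)$ and $u=s'/s$ we have
$$\ord_Eu+A_\sigma(E)=(\ord_Es'-\ord_E\Phi)+(A(E)-\ord_EH)+\tfrac1c\ord_Es.$$
The three terms on the right are nonnegative. If (i) fails, they are all zero, and then $\ord_Es=\ord_Es'=A(E)=0$. So (ii) holds and $s'$ does not vanish along the center of $E$. Thus $u$ is a section of $\sK$, and it is a section of $\sK_W$ if $s'$ vanishes on $W$.
\end{proof}

\section{Factoring through the zeroth direct image}

A section of a sheaf $\sG$ on a scheme over $V$ can be multiplied by classes pulled back from $\Om^0_V$. We show that these products have no component in positive degree when $\sG$ is a lowest Hodge piece.

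\begin{prop}\label{prop:factor}
Let $\mu:V'\to V$ be a projective morphism of reduced quasi-projective schemes, with $V'$ DB. Let $M'$ be a mixed Hodge module of level $\geq p$ on $V'$ and $M_0\subseteq\cH^0\mu_*M'$ a submodule. Put $\sG=\gr_pM'$ and $\sG_0=\gr_pM_0\subseteq\mu_*\sG$. Then for every $s\in H^0(V,\sG_0)$ the composition
$$\theta:\Om^0_V\longrightarrow R\mu_*\Om^0_{V'}\simeq R\mu_*\sO_{V'}\stackrel{s}{\longrightarrow}R\mu_*\sG$$
factors through $\sG_0\to R\mu_*\sG$.
\end{prop}

\begin{proof}
Let $M''$ be a cone of $M_0\to\tau^{\geq0}\mu_*M'$, and $\beta:\mu_*M'\to M''$ the induced map. By \eqref{lem:level}, $\gr_p$ kills $\tau^{<0}\mu_*M'$. So there is an exact triangle
$$\sG_0\longrightarrow R\mu_*\sG\stackrel{\beta}{\longrightarrow}\gr_pM''\stackrel{+1}{\longrightarrow},$$
where we keep the name of a morphism after applying $\gr_p$. We have $\beta(s)=0$ in $\bH^0(V,\gr_pM'')$, and we must show that $\beta\circ\theta=0$.

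Apply \eqref{lem:cover} to $V$ to get $\pi:\widetilde V\to V$. Apply it again to get $\rho:\widehat V\to(\widetilde V\times_VV')_{\rm red}$. Let $a:\widehat V\to V'$ and $b:\widehat V\to\widetilde V$ be the projections. The left inverse attached to $\rho$, followed by proper base change, gives a map $b_*a^*M'\to\pi^*\mu_*M'$. Composing it with $\pi^*\beta$, we obtain $\gamma:b_*a^*M'\to\pi^*M''$ and a commutative square
$$
\begin{CD}
\mu_*M' @>>> \mu_*a_*a^*M'=\pi_*b_*a^*M'\\
@V{\beta}VV @VV{\pi_*\gamma}V\\
M'' @>{\iota}>> \pi_*\pi^*M''
\end{CD}
$$
whose horizontal arrows are adjunction maps. The map $\iota$ has a left inverse, so it suffices to show that $\iota\circ\beta\circ\theta=0$.

Put $K=\gr_p(a^*M')$ and $K''=\gr_p(\pi^*M'')$, and let $\hat s\in\bH^0(\widehat V,K)$ be the image of $s$. The square gives $\gamma(\hat s)=\iota\beta(s)=0$ in $\bH^0(\widetilde V,K'')$. This means that the composition
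\begin{equation}\label{eq:zero}
\sO_{\widetilde V}\longrightarrow Rb_*\sO_{\widehat V}\stackrel{\hat s}{\longrightarrow}Rb_*K\stackrel{\gamma}{\longrightarrow}K''
\end{equation}
is zero. The square also shows that $\iota\circ\beta\circ\theta$ is the composition
$$\Om^0_V\longrightarrow R\pi_*Rb_*\sO_{\widehat V}\stackrel{\hat s}{\longrightarrow}R\pi_*Rb_*K\stackrel{\gamma}{\longrightarrow}R\pi_*K''.$$
Here the first arrow is pull-back to the DB scheme $\widehat V$ along $\mu a=\pi b$. Since $\widetilde V$ is DB, this arrow factors through $R\pi_*\sO_{\widetilde V}$. The whole composition thus factors through $R\pi_*$ of \eqref{eq:zero}, and is zero.
\end{proof}

\section{Modifications over the non-lc locus}

In this section $f:(Y,\Delta)\to X$ and $V$ are as in \eqref{thm:main}, and $N$ is the image of the non-lc locus. We assume that $N\neq X$ and $K_Y+\Delta\sim_\bQ0$. Fix a rational $m$-canonical form $\sigma_0$ with divisor $-m\Delta$, so that $A(E)=A_{\sigma_0}(E)$ for all $E$.

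The following construction adapts the perturbation used by Odaka and Xu for lc modifications \cite{OX12}.

\begin{prop}\label{prop:model}
Let $\pi:T\to Y$ be a projective log resolution and $0<\varepsilon<1$ a rational number. There are projective surjective morphisms with connected fibers between normal varieties
$$Y'\stackrel{f'}{\longrightarrow}X'\stackrel{\mu}{\longrightarrow}X,$$
with $Y'$ $\bQ$-factorial and birational to $Y$ over $X$, and effective $\bQ$-divisors $\Gamma',\Theta'$ on $Y'$, with the following properties. Put $F=\mu^{-1}(N)$, $G'=f'^{-1}(F)$ and $\Delta'=\Gamma'+\Theta'$.
\begin{enumerate}
\item $\mu$ is an isomorphism over $X\setminus N$, and the divisor of $\sigma_0$ on $Y'$ is $-m\Delta'$.
\item The support of $\Theta'$ is $G'$, and $-\Theta'\sim_\bQ K_{Y'}+\Gamma'$ is the pull-back of a $\mu$-ample $\bQ$-divisor on $X'$.
\item $(Y',\Gamma')$ is lc, and none of its lc centers lies in $G'$.
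\item Each component of $G'$ has coefficient $1-\varepsilon$ in $\Gamma'$ and coefficient $\geq1$ in $\Delta'$. Those with coefficient $>1$ in $\Delta'$ are divisors on $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $K_T+\Delta_T=\pi^*(K_Y+\Delta)$. Blow up the strata of $\Delta_T^{=1}$, or their strict transforms, in order of increasing dimension, and call the result $T$ again. The new divisors have coefficient $1$. The new strata correspond to chains of old strata, and each maps onto the smallest member of its chain. So every stratum of $\Delta_T^{=1}$ now has the same image in $X$ as some component of $\Delta_T^{=1}$ that contains it.

Let $h=f\circ\pi$, and let $G$ be the sum of the components of $\Delta_T$ that have coefficient $\geq1$ and map into $N$. Then $h(G)=N$. Write
$$\Delta_T=\Gamma+\Theta-P.$$
Here $P$ is the negative part of $\Delta_T$. The divisor $\Gamma$ has coefficient $1-\varepsilon$ along $G$ and agrees with the positive part of $\Delta_T$ elsewhere. Thus $P$ is $\pi$-exceptional and $\Theta$ is effective with support $G$. The pair $(T,\Gamma)$ is dlt, and by the first paragraph no stratum of $\lfloor\Gamma\rfloor$ maps into $N$.

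Over $U=X\setminus N$ we have $K_T+\Gamma=\pi^*(K_Y+\Delta)+P$. By \cite[1.8]{Bir12}, a minimal model program over $f^{-1}(U)$ terminates with a model on which $P$ is contracted. This is a good minimal model of $(T,\Gamma)$ over $U$.

By \cite[1.1]{HX13}, a dlt pair that is projective over $X$ has a good minimal model over $X$ if it has one over an open set that meets the image of every stratum. So there is a $(K_T+\Gamma)$-negative birational contraction $T\dashrightarrow Y'$ to a $\bQ$-factorial variety with a projective morphism $h':Y'\to X$, such that $K_{Y'}+\Gamma'\sim_\bQ P'-\Theta'$ is $h'$-semiample. Here $\Gamma',P',\Theta'$ are the birational transforms. Discrepancies do not decrease from $(T,\Gamma)$ to $(Y',\Gamma')$, which gives (3).

For $r$ sufficiently divisible, put
$$\mathfrak a=h'_*\sO_{Y'}(rP'-r\Theta')=h_*\sO_T(rP-r\Theta)\subseteq h_*\sO_T(rP)=\sO_X.$$
This ideal has cosupport $h(G)=N$. By semiampleness, $\mathfrak a\cdot\sO_{Y'}=\sO_{Y'}(rP'-r\Theta')$. Since $P'$ and $\Theta'$ have no common component, it follows that $P'=0$ and that $\Theta'$ has support $h'^{-1}(N)$. Moreover $h'$ factors through the blow-up of $\mathfrak a$. Let $f':Y'\to X'$ be the Stein factorization of the morphism to this blow-up. Then (1), (2) and (4) hold by construction.
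\end{proof}

\begin{say}[The transform of $V$]\label{say:transform}
Let $V'\subseteq X'$ be the closure of $\mu^{-1}(V\setminus N)$. If $V=X$, then $V'=X'$. Otherwise each component of $V'$ is dominated by a divisor $E$ with $A(E)=0$. Such an $E$ also has $A(E,Y',\Gamma')=0$, since $\Gamma'=\Delta'$ away from $G'$. In both cases $V'$ is DB, by \cite[1.5]{KK10} or \eqref{thm:pluri} applied to $f':(Y',\Gamma')\to X'$.
\end{say}

\begin{proof}[Proof of \eqref{thm:minus-two}]
The statement is local on $X$ and trivial if $V\subseteq N$, so the assumptions of this section are harmless.

By \cite[Theorem~12]{KK22} there is a number $\mathrm{lcg}(n)>0$ with the following property. Let $f':(Y',\Gamma')\to X'$ be a projective surjective morphism with connected fibers from an $n$-dimensional lc pair to a normal variety, with $K_{Y'}+\Gamma'\sim_{\bQ,f'}0$. Then a closed subset of $X'$ is DB if each of its components is dominated by a divisor of log discrepancy $<\mathrm{lcg}(n)$.

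Apply \eqref{prop:model} to the given resolution with $\varepsilon<\mathrm{lcg}(\dim Y)$. Then $F$ and $V'\cup F$ are DB. The coefficients of $\Delta'$ are either $1$ or coefficients on the given resolution, which are $<2$. So for $\varepsilon$ small we have $(1+\delta)\Theta'\leq G'$ for some rational $\delta>0$.

We claim that $R^i\mu_*\sI_{Z\cup F}=0$ for $i>0$, where $Z=\emptyset$ or $Z=V'$. We may assume that $Z\neq X'$. Take a log resolution $\nu:T'\to Y'$ that contains, for each component of $Z$, a divisor with $A(E)=0$ dominating it. Write
$$K_{T'}+\Lambda=\nu^*(K_{Y'}+\Delta'+\delta\Theta').$$
Let $S$ be the sum of the components of $\Lambda^{=1}$ that do not map into $Z\cup F$, and put $L=S-\lfloor\Lambda\rfloor$. Then $S+\{\Lambda\}$ is an snc boundary, and
$$L-(K_{T'}+S+\{\Lambda\})\sim_\bQ-\delta\,\nu^*\Theta'$$
is the pull-back of a $\mu$-ample divisor. Under these conditions the Ambro--Fujino vanishing theorem \cite[6.3]{Fuj11} gives $R^i\mu_*\bigl((f'\nu)_*\sO_{T'}(L)\bigr)=0$ for $i>0$. It remains to check that $(f'\nu)_*\sO_{T'}(L)=\sI_{Z\cup F}$.

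We have $\nu_*L\leq-G'$, and $L$ has coefficient $-1$ along the chosen divisors over $Z$. This gives the inclusion $\subseteq$. Conversely, let $u$ be a local section of $\sI_{Z\cup F}$ and $E\subset T'$ a prime divisor. Since $\Delta'+\delta\Theta'\leq\Gamma'+G'$ and $\dv u\geq G'$, the coefficient of $E$ in $\Lambda$ satisfies
$$\Lambda_E\leq1-A(E,Y',\Gamma')+\ord_Eu.$$
If $A(E,Y',\Gamma')>0$, this gives $\lfloor\Lambda_E\rfloor\leq\ord_Eu$. Otherwise $E$ does not map into $F$, and $\Lambda_E=1$. In that case either $E\subseteq S$, or $E$ maps into $Z$ and $\ord_Eu\geq1$. The claim follows.

Using the claim and property (2) of \eqref{say:DB} twice, we get
$$\Om^0_{V,V\cap N}\simeq\Om^0_{V\cup N,N}\simeq R\mu_*\Om^0_{V'\cup F,F}\simeq R\mu_*(\sI_F/\sI_{V'\cup F})\simeq\sI_N/\sI_{V\cup N}.$$
On $h^0$, this isomorphism is the composition of the injections
$$\sI_N/\sI_{V\cup N}\to\sI_{V\cap N\subseteq V}\to h^0(\Om^0_{V,V\cap N}).$$
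So both are isomorphisms, and $(V,V\cap N)$ is a DB pair.
\end{proof}

\section{Non-lc ideals annihilate the Du Bois defect}

\begin{say}[Proof of \eqref{thm:main}]
Write $\sO_Y(m(K_Y+\Delta))\simeq f^*\mathscr M$, and let $p:\widehat X\to X$ be the $\mathbb G_m$-bundle of $\mathscr M$. The hypotheses are preserved by this smooth base change, and $\Om^\times_{p^{-1}V}\simeq p^*\Om^\times_V$. Since $\Om^\times_V$ is a direct summand of $p_*p^*\Om^\times_V$, we may replace $X$ by $\widehat X$. So we may assume that $K_Y+\Delta\sim_\bQ0$.

The function $g$ vanishes on $N$, so we may also assume that $V\not\subseteq N$ and $g\neq0$. Take a model as in \eqref{prop:model}, and let $V'$ be as in \eqref{say:transform}.

The form $\sigma=g^m\sigma_0$ has $A_\sigma(E)=A(E)+\ord_Eg$. It is logarithmic precisely because $g$ is a section of $\sJ'(Y,\Delta)$. Form the sheaves $\sK$ and $\sK_{W'}$ of \eqref{def:K} on $Y'$, where $W'=f'^{-1}(V')$. We claim that
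\begin{equation}\label{eq:inclusions}
g\cdot f'_*\sK\subseteq\sI_F\qquad\text{and}\qquad g\cdot f'_*\sK_{W'}\subseteq\sI_{V'}.
\end{equation}

For a section $u$ of $\sK$, condition (i) says that $\ord_E(gu)>-A(E)$, and condition (ii) gives $\ord_E(gu)=\ord_Eg$. Prime divisors on $Y'$ have $A(E)\leq1$ because $\Delta'$ is effective. Hence $gu$ is regular. Components of $G'$ have $A(E)\leq0$ and $\ord_Eg>0$, so $gu$ vanishes on $G'$ in either case. This is the first inclusion. The second is trivial if $V'=X'$. Otherwise it follows by applying (i) to the divisors with $A(E)=0$ that dominate the components of $V'$.

Let $M\to M'$ be given by \eqref{prop:forms} for $f'$ and $W'$, and put $\sG=\gr_{-n}M'$, where $n=\dim Y$. The section $1$ of $\sK$ gives a section $s$ of $\sG$. By \eqref{eq:inclusions}, the projection of $\sG$ to $f'_*\sK/f'_*\sK_{W'}$ followed by multiplication by $g$ is a map
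$$\psi:\sG\to\sI_{F\cap V'\subseteq V'}\qquad\text{with}\qquad\psi(s)=g.$$

Let $M_0$ be the image of $\cH^0\mu_*M\to\cH^0\mu_*M'$. By \eqref{lem:level}, $\sG_0=\gr_{-n}M_0$ is the image of $\mu_*\gr_{-n}M\to\mu_*\sG$. In particular $s$ is a section of $\sG_0$. By \eqref{eq:inclusions}, $\psi$ maps local sections of $\sG_0$ to restrictions of sections of $\mu_*\sI_F=\sI_N$. Hence
\begin{equation}\label{eq:descends}
\psi(\sG_0)\subseteq\sI_{N\cap V\subseteq V}\subseteq\mu_*\sI_{F\cap V'\subseteq V'}.
\end{equation}

Now consider the map $g:\Om^0_V\to\Om^0_{V,N\cap V}$ of \eqref{say:DB}. It commutes with pull-back to $V'$, and $V'$ is DB. So it equals the composition
$$\Om^0_V\to R\mu_*\sO_{V'}\stackrel{s}{\to}R\mu_*\sG\stackrel{\psi}{\to}R\mu_*\sI_{F\cap V'\subseteq V'}\to R\mu_*\Om^0_{V',F\cap V'}\simeq\Om^0_{V,N\cap V}.$$
By \eqref{prop:factor}, the composition of the first two arrows factors through $\sG_0$. By \eqref{eq:descends}, the whole map then factors through the natural map $\sI_{N\cap V\subseteq V}\to\Om^0_{V,N\cap V}$. Consequently multiplication by $g$ on $\Om^0_V$ factors through the natural map $\sO_V\to\Om^0_V$.

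It follows that $g$ kills the map $\Om^0_V\to\Om^\times_V$. So multiplication by $g$ on $\Om^\times_V$ factors through $\Om^\times_V\to\sO_V[1]$. Since $V$ is reduced, $\Om^\times_V$ has no cohomology in negative degrees, and therefore $\Hom(\sO_V[1],\Om^\times_V)=0$. Thus $g$ acts as zero on $\Om^\times_V$. \qed
\end{say}

\begin{proof}[Proof of \eqref{thm:simple}]
The inclusion is \eqref{thm:main} applied to the identity of each affine open subset of $X$.

Assume that $K_X$ is Cartier, and let $g$ be a local section of $\Ann\Om^\times_X$. After shrinking $X$, multiplication by $g$ on $\sO_X$ extends to a map $\Om^0_X\to\sO_X$. Let $\pi:\widetilde X\to X$ be a log resolution that is an isomorphism over the smooth locus, with $D=\pi^{-1}(\operatorname{Sing}X)$ an snc divisor. By \eqref{say:DB} we get a map
$$R\pi_*\sO_{\widetilde X}(-D)\simeq\Om^0_{X,\operatorname{Sing}X}\to\Om^0_X\to\sO_X,$$
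which is multiplication by $g$ on the smooth locus. Dualizing and taking the lowest cohomology sheaves gives $g\cdot\omega_X\subseteq\pi_*\omega_{\widetilde X}(D)$. As $\omega_X$ is invertible, this says that $g$ is a section of $\sJ'(X,0)$.
\end{proof}

\begin{rem}\label{rem:proper}
If $f$ is only proper, we prove less: locally on $X$, multiplication by $g$ on $\sO_V$ extends to a map $\Om^0_V\to\sO_V$. This needs no minimal models. Define $\sK$ and $\sK_W$ on $Y$ itself, using $\sigma=g^m\sigma_0$. As in \eqref{eq:inclusions}, multiplication by $g$ factors as $\sO_V\to f_*\sK/f_*\sK_W\to\sO_V$. The first arrow extends to $\Om^0_V$ by \eqref{prop:forms} and \eqref{cor:module}.
\end{rem}

\section{Torsion of cohomology in families, and examples}

\begin{proof}[Proof of \eqref{cor:families}]
The hypothesis says that $t^{k-1}$ is a section of $\sJ'(X,\Delta)$. By \eqref{thm:main}, multiplication by $t^{k-1}$ on $\sO_X$ factors through $\Om^0_X$. Dually, multiplication by $t^{k-1}$ on $\omega^\bullet_X$ factors through $\om^\bullet_X$.

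By \eqref{say:Saito}, $\om^\bullet_X=\gr_0\mathbb D\bQ^H_X$ and $\mathbb D\bQ^H_X$ has level $\geq0$. So by \eqref{lem:level}, $t$ annihilates the $t$-power torsion of $h^i(\om^\bullet_X)$ and of $R^i\phi_*\om^\bullet_X$. Hence $t^k$ annihilates the $t$-power torsion of $h^i(\omega^\bullet_X)$ and of $R^i\phi_*\omega^\bullet_X$. Finally, by duality on the curve $B$, the torsion subsheaf of $R^i\phi_*\sO_X$ is $\mathscr E\!xt^1(R^{-i}\phi_*\omega^\bullet_X,\omega_B)$.
\end{proof}

\begin{say}[Relative cones]\label{say:cones}
Let $S\to Z$ be a projective surjective morphism with connected fibers from a smooth variety to a normal affine variety. For an ample line bundle $\sL$ on $S$, put
$$Y=\Spec_S\bigoplus_{k\geq0}\sL^k\qquad\text{and}\qquad X=\Spec\bigoplus_{k\geq0}H^0(S,\sL^k).$$
Let $p:Y\to S$ be the projection and $S_0\subset Y$ the zero section. Then $X$ is a normal variety over $Z$, and $f:Y\to X$ is projective and birational with $f(S_0)\simeq Z$. We have $K_Y+S_0\sim p^*K_S$ and $\sO_Y(-S_0)\simeq p^*\sL$.
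\end{say}

\begin{example}\label{ex:minus-two}
The bound in \eqref{thm:minus-two} is optimal. The cone over a smooth plane quartic $Q$ is resolved by one blow-up, and the exceptional curve has discrepancy $-2$. Here $N$ is the vertex, but $h^1(\Om^0)\simeq\bigoplus_{k>0}H^1(Q,\sO_Q(k))\simeq\bC$.

The condition on $V\cap N$ is not automatic. In \eqref{say:cones}, let $S$ be a resolution of any normal affine variety $Z$, and let $\sL=\sO_S(L)$ be sufficiently ample. Choose $D\sim_\bQ\frac12L-K_S$ effective, with smooth support and $\lfloor D\rfloor=0$. Then $\Delta=\frac32S_0+p^*D$ satisfies the hypotheses of \eqref{thm:minus-two}, and $N\simeq Z$.
\end{example}

\begin{example}\label{ex:numerical}
We show that \eqref{thm:main} fails if $K_Y+\Delta$ is only numerically $f$-trivial.

Let $C$ be a curve of genus $2$, $J=\operatorname{Pic}^0(C)$, and $\sP$ a Poincar\'e bundle on $J\times C$. The derived direct image of $\omega_C\otimes\sP$ to $J$ commutes with base change. Near $0\in J$ it is represented by a complex $\sO_J^2\to\sO_J$, and the image of this map is the maximal ideal $\mathfrak m_0$.

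Two general quadratic forms define a finite map from the cone over the quartic $Q$ to $\mathbb A^2$. Identify $(\mathbb A^2,0)$ and $(J,0)$ \'etale locally. This gives a morphism $Z\to J$ from a small affine \'etale neighborhood $Z$ of the vertex. Let $\widetilde Z\to Z$ be the blow-up of the vertex, with exceptional curve $Q$. Then
$$\mathfrak m_0\cdot\sO_{\widetilde Z}=\sO_{\widetilde Z}(-2Q)\simeq\omega_{\widetilde Z}.$$

Put $S=\widetilde Z\times C$, with first projection $q$, and let $\sL=\omega_S\otimes\sP$. The pull-back of $\sP$ is numerically trivial over $Z$, so $\sL$ is ample. By base change,
$$q_*\sL\simeq\omega_{\widetilde Z}\otimes\ker\bigl[\sO_{\widetilde Z}^2\twoheadrightarrow\sO_{\widetilde Z}(-2Q)\bigr]\simeq\omega_{\widetilde Z}(2Q)\simeq\sO_{\widetilde Z}.$$
Let $g\in H^0(S,\sL)$ generate $q_*\sL$. By the Leray spectral sequence, multiplication by $g$ gives an injection $H^1(\widetilde Z,\sO_{\widetilde Z})\to H^1(S,\sL)$.

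Form $f:Y\to X$ as in \eqref{say:cones} and take $\Delta=2S_0$. Then $\sO_Y(K_Y+\Delta)\simeq p^*\sP^{-1}$ is numerically $f$-trivial, and $g$ is a section of $\sJ'(Y,\Delta)=\sO_Y(-S_0)$.

Let $\alpha$ be a generator of $\bH^1(Z,\Om^0_Z)\simeq H^1(\widetilde Z,\sO_{\widetilde Z}(-Q))\simeq\bC$. Its image in $H^1(\widetilde Z,\sO_{\widetilde Z})$ is nonzero. Let $\alpha_X\in\bH^1(X,\Om^0_X)$ be its pull-back along $X\to Z$. Then $g\alpha_X$ has nonzero image in the summand $H^1(S,\sL)$ of $H^1(Y,\sO_Y)$. As $X$ is affine, $g$ does not annihilate $h^1(\Om^0_X)$.
\end{example}

A positive answer to the following question, together with \eqref{rem:proper}, would extend the local form of \eqref{thm:main} to all proper morphisms.

\begin{question}
Let $V$ be a reduced affine scheme and $g$ a function on $V$. If multiplication by $g$ on $\sO_V$ extends to a map $\Om^0_V\to\sO_V$, must $g$ act as zero on $\Om^\times_V$?
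\end{question}

\end{document}
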